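\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\lt}{\mathfrak t}

\title[Torelli theorems for Hitchin systems]{Isometries of Hitchin bases and Torelli theorems for parabolic and irregular $G$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

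\begin{abstract}
We prove that the special K\"ahler metric on a Hitchin base determines the curve, the Weyl group and the cameral covers. The group is any simple group, the genus is arbitrary, and the poles may have any order. The main hypothesis is that the invariant of top degree moves in a birational linear system. We deduce Torelli theorems for parabolic and irregular $G$-Higgs bundles, valid for biholomorphisms and with no polarization. For $\mathrm{SL}_2$ the metric statement contains Royden's theorem on quadratic differentials. The proofs use an area estimate and the Radon transform.
\end{abstract}

\maketitle

\section{Introduction}

Torelli's theorem recovers a curve from its polarized Jacobian. For moduli spaces of Higgs bundles the analogous statement is due to Biswas and G\'omez \cite{BG}; see \cite{BGH} for principal bundles and \cite{Ba} for automorphisms and isometries. Parabolic versions are known in rank two \cite{GL}, for full flags \cite{AG,BGL}, and for symplectic bundles \cite{Roy}, under lower bounds on the genus.

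The approach of Biswas, G\'omez and Logares \cite{BGL} is to read the curve off the integrable system. They use the surface that Hurtubise \cite{Hu} attaches to a system of Jacobians, and they point out that fixing the determinant calls for a version with Prym varieties. The same obstacle arises for every simple group. Hurtubise and Markman \cite{HM} have a theory for Prym varieties, but it takes the family of cameral curves as given.

Here we recover a surface, together with a local system on it, from the integrable system alone. A point $b$ of a Hitchin base $B$ gives a multivalued $1$-form $x_b$ on the curve $X$, with values in a Cartan subalgebra $\lt$. We call this a \emph{cameral family}. Its special K\"ahler metric is
\begin{equation}\label{eq:metric}
\|t\|^2=\int_X|\partial_t x_b|^2,\qquad t\in T_bB .
\end{equation}
Roughly, the family is \emph{ample} if the invariant of top degree can be moved in a linear system that is birational on $X$, and the other invariants are not too special. See Definition \ref{def:ample}.

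\begin{thm}[Main Theorem]\label{thm:main}
Let $x$ be an ample cameral family on $X$ over $B$, with Coxeter number $h$. Let $x'$ be any cameral family over $B$, on a curve $X'$ and with Coxeter number $h'\le h$. If the two families define the same metric, then $h'=h$, and there are a finite map $f:X'\to X$ and an injective linear map $\sigma:\lt\to\lt'$, both independent of $b$, such that
\[
x'_b=\sigma f^*x_b
\]
for suitable branches.
\end{thm}

For $\mathrm{SL}_2$ with nilpotent residues, the $L^1$ norm of a quadratic differential is a potential for \eqref{eq:metric}. So Theorem \ref{thm:main} extends to all root systems the theorem of Royden and Earle--Kra on linear isometries \cite{Ro,EK}, and its version for embeddings \cite{GG}.

A Hitchin system is \emph{conical} if its base is preserved by scaling the Higgs field, as happens for strongly parabolic Higgs bundles.

\begin{thm}\label{thm:torelli}
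Let $\cM$ and $\cM'$ be ample Hitchin systems, for simple groups $G$ and $G'$ on curves $X$ and $X'$. Assume one of the following:
\begin{itemize}
\item[(a)] there is a symplectic biholomorphism $\cM\to\cM'$;
\item[(b)] both systems are conical, and $\cM$ is biholomorphic to $\cM'$.
\end{itemize}
Then there are an isomorphism $f:X'\to X$ and an isomorphism $\sigma:\lt\to\lt'$ identifying the Weyl groups, such that $\sigma f^*$ carries the image of one Hitchin map onto the image of the other.
\end{thm}

Thus $\cM$ determines the curve, the poles, and the polar parts of the eigenvalues up to a common scalar. It also determines the Lie algebra, up to exchanging types $B$ and $C$.

Let $g$ be the genus and $n$ the number of poles. For $G$ simply connected, Example \ref{ex:ample} shows that parabolic Higgs bundles with full flags, and irregular Higgs bundles with regular semisimple leading terms, give ample systems in the following ranges:
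\begin{itemize}
\item $g\ge2$, except $(g,n,h)=(2,0,2)$;
\item $g=1$ and $(h-1)n\ge3$;
\item $g=0$ and $n\ge4$, except $(n,h)=(4,2)$.
\end{itemize}
In the first range the same holds in type $A$ for arbitrary flags.

\begin{cor}\label{cor:bundles}
Let $M$ and $M'$ be the smooth loci of moduli spaces of parabolic bundles. Suppose that $T^*M$ and $T^*M'$ are open in ample conical Hitchin systems, with complements of codimension at least two. If $M\cong M'$, then the conclusion of Theorem \ref{thm:torelli} holds.
\end{cor}

Some ampleness is necessary, since on $\PP^1$ the Fourier--Laplace transform identifies systems of different ranks \cite{Bo}. We have not verified ampleness for partial flags outside type $A$. We also do not know whether the symplectic hypothesis can be dropped in (a).

The proof has two steps. First, the lines in $B$ along which only the top invariant moves are detected by their slow area growth. Second, on an affine space swept out by such lines, the cohomology of the fibres is the Radon transform of a local system on a surface, and this transform can be inverted \cite{Br}. The idea of finding $X$ by projective duality in the top summand of the Hitchin base is taken from \cite{BGM}; see also \cite{HR}. The passage from a metric to periods is Calabi's rigidity argument \cite{Ca}.

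\section{Preliminaries}

Fix an irreducible root system of rank $r$, with Weyl group $W$. Let $\lt$ be the complex reflection representation, with an invariant Hermitian norm. Let $P_1,\dots,P_r$ be basic invariants, of degrees $d_1\le\dots\le d_{r-1}<d_r=h$.

Let $X$ be a smooth projective complex curve with canonical bundle $K$, and let $D$ be a reduced divisor. For some $N\ge0$ put
\[
\cU=\bigoplus_{j=1}^r H^0(X,K^{d_j}(ND)).
\]
A point $a\in\cU$ with nonzero discriminant defines a $W$-cover of $X$, whose normalization we call $\widetilde X_a$. Off a finite set we get a local system $\TT_a$ with fibre $\lt$, and a tautological section $x_a$ of $\TT_a\otimes K$ with $P_j(x_a)=a_j$. The cohomology of the Prym variety is
\[
H_a=(H^1(\widetilde X_a,\CC)\otimes\lt)^W=H^1(X,j_*\TT_a),
\]
where $j_*$ denotes extension across the finite set. The subspace $H_a^{1,0}$ consists of the square integrable holomorphic sections of $\TT_a\otimes K$. Cup product gives a nondegenerate Hermitian form on $H_a$, equal to the $L^2$ product on $H_a^{1,0}$.

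Let $B$ be an irreducible normal affine variety. A \emph{cameral family} is a holomorphic map $\chi:B\to\cU$ such that, for general $b$, the discriminant of $\chi(b)$ is nonzero and
\[
\kappa(t):=\partial_tx_b\in H_b^{1,0}\qquad\text{for all }t\in T_bB .
\]
The derivative is taken at a fixed point of $X$. Off a proper analytic subset, the spaces $H_b$ form a local system $H$, on which the Hermitian form is flat. The metric \eqref{eq:metric} is $\|\kappa(t)\|^2$, and we allow it to be degenerate.

\begin{defn}\label{def:ample}
An algebraic cameral family is \emph{ample} if the following hold.
\begin{itemize}
\item[(A1)] There is a subspace $V\subset H^0(X,K^h((h-1)D))$ whose linear system maps $X$ birationally onto its image. Moreover $V$ acts algebraically on $B$, written $b\mapsto b+w$, with
\[
\chi(b+w)=\chi(b)+(0,\dots,0,w).
\]
\item[(A2)] For general $b\in B$ and $z\in X$, the curve in $\lt\otimes K_z$ given by $P_j=\chi_j(b)(z)$, $j<r$, is irreducible.
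\end{itemize}
\end{defn}

A \emph{top line} in $\lt/W$ is a line on which $P_1,\dots,P_{r-1}$ are constant. It has the coordinate $u=P_r$.

\begin{lem}\label{lem:line}
No top line lies in the discriminant. Let $\LL$ be the local system with fibre $\lt$ on such a line, and let $x$ be its tautological section.
\begin{itemize}
\item[(i)] $\LL$ has no invariants, and $H^1(\PP^1,j_*\LL)=0$.
\item[(ii)] A holomorphic section of $\LL$ of norm $O(1+|u|^{1/h})$ is a constant multiple of $x$.
\item[(iii)] The values of $x$ span an irreducible summand $\LL_0$ of $\LL$, which occurs only once.
\end{itemize}
\end{lem}

\begin{proof}
A Coxeter element has order $h$ and no invariants. Its eigenvalue $e^{2\pi i/h}$ is simple, and the eigenvector lies on no mirror \cite{Ko}. This vector maps to the $P_r$-axis. The discriminant has degree $rh$, so up to a constant it is monic of degree $r$ in $P_r$. It also follows that the monodromy of $\LL$ at infinity is a Coxeter element.

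At a zero of the discriminant of multiplicity $k$, the monodromy is a product of $k$ reflections. Hence the Euler characteristic of $j_*\LL$ is at least $2r-r-r=0$. As $H^0$ and $H^2$ vanish, (i) follows.

A section as in (ii) has an expansion at infinity in powers of $u^{-1/h}$. Its coefficient of $u^{1/h}$ lies in a one-dimensional eigenspace, and for $x$ this coefficient is nonzero. After subtracting a multiple of $x$ the section is bounded. It is then flat, and so zero.

By (ii), every endomorphism of the semisimple local system $\LL$ multiplies $x$ by a scalar. This gives (iii).
\end{proof}

Since the discriminant is monic, the fundamental group of its complement is generated by loops in a general top line. Hence (A2) holds whenever $\chi_1(b)(z),\dots,\chi_{r-1}(b)(z)$ can take arbitrary values.

Let $\PP$ be a projective space of dimension $m\ge2$, and let $\check\PP$ be its dual. Let $p$ and $\check p$ be the projections of the incidence variety. For a perverse sheaf $\cF$ on $\check\PP$ put
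\[
\cR\cF={}^p\mathcal H^0\bigl(Rp_*\check p^*\cF[m-1]\bigr).
\]

\begin{thm}[{\cite{Br}, \cite[Chapter IV]{KW}}]\label{thm:radon}
The functor $\cR$ induces an equivalence between the categories of perverse sheaves on $\check\PP$ and on $\PP$, each taken modulo constant sheaves.
\end{thm}

In particular $\cR$ matches the nonconstant simple constituents of $\cF$ and of $\cR\cF$, with their multiplicities.

\section{The Hitchin system}

\begin{defn}\label{def:system}
A \emph{Hitchin system} consists of a normal variety $\cM$ with a symplectic form $\Omega$ on its smooth locus, a proper surjection $\pi:\cM\to B$ with connected fibres, and an algebraic cameral family over $B$. Over a dense open set we require that:
\begin{itemize}
\item the fibres are Lagrangian torsors under abelian varieties isogenous, in a family, to the Prym varieties, so that $R^1\pi_*\CC\cong H$;
\item the class of $\iota_t\Omega$ is $\kappa(t)$, so that $\kappa:T_bB\to H_b^{1,0}$ is bijective.
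\end{itemize}
The system is \emph{ample} if its cameral family is ample. It is \emph{conical} if $\CC^*$ acts on $B$, contracting it to a point, and $\chi_j$ has weight $d_j$.
\end{defn}

The two requirements are standard (see \cite{DG,HM}). We recall why they hold regardless of the local conditions at $D$.

\begin{lem}\label{lem:prym}
Consider a moduli space of meromorphic $G$-Higgs bundles, with structures prescribed on a finite neighbourhood of $D$ and with its usual symplectic form. Suppose that the Hitchin map is proper, that its general fibre is a Lagrangian abelian variety, and that the general cameral cover is irreducible. Then its normalization is a Hitchin system.
\end{lem}

\begin{proof}
Fix a general $b$, and a finite set containing $D$ and the branch points. A Higgs bundle over $b$ can be reglued by a torsor under the centralizer of its Higgs field, trivialized to high order along this set. This gives an action on the fibre of a connected commutative group, which is an extension, up to isogeny, of the Prym variety by an affine group \cite[\S4]{Ng}. For $\xi$ in its Lie algebra, $\Omega(\xi,t)$ is the Serre pairing of $\xi$ with $\partial_tx_b$ \cite{Hi,Ma}.

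Since $t\mapsto\partial_tx_b$ is injective, the action is transitive. The affine subgroup acts trivially on an abelian variety. A torsor that fixes a point is trivial off the finite set, and such torsors have countable image in the Prym variety. So we obtain an isogeny, and $\kappa$ is the transpose of its differential.
\end{proof}

\begin{ex}\label{ex:ample}
Let $G$ be simple and simply connected. In the following cases the hypotheses of Lemma \ref{lem:prym} are known; for connectedness of the general fibre in (1) and (2), see \cite[\S4.10]{Ng}.

(1) For strongly parabolic Higgs bundles with Borel reductions \cite{Fa,BKV}, the base is $\bigoplus_jH^0(K^{d_j}((d_j-1)D))$.

(2) Let $\widehat D$ be an effective divisor with support $D$. Take $K(\widehat D)$-valued Higgs bundles whose polar parts lie in fixed orbits with regular semisimple leading terms \cite{Ma,HM}. The base is an affine space over $\bigoplus_jH^0(K^{d_j}((d_j-1)\widehat D))$.

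In both cases we may take $V=H^0(K^h((h-1)D))$. It is very ample when $h(2g-2)+(h-1)n\ge2g+1$. The lower invariants take arbitrary values at a general point when $g\ge1$ or $n\ge4$. This gives the ranges in the introduction.

(3) In type $A$, with arbitrary flags and $g\ge2$, the base is $\bigoplus_jH^0(K^{d_j}(D_j))$ with $0\le D_j\le(d_j-1)D$ \cite{BK,SWW}. The system is ample unless $(g,n,h)=(2,0,2)$.
\end{ex}

We now construct the surface. Fix $a\in\cU$, a vector space $V$ of dimension $m\ge2$, and an injective linear map $\ell:V\to H^0(K^h(ND))$. Let $L$ be the line bundle generated by $\ell(V)$, and let $S$ be its total space. A general point $(z,u)\in S$ gives the point
\[
(a_1(z),\dots,a_{r-1}(z),a_r(z)+u)\in(\lt\otimes K_z)/W .
\]
So a dense open subset of $S$ carries a local system $\bS$, with a tautological section $x$ of $\bS\otimes K$.

The general fibres of $S\to X$ are top lines. On each of them, $\LL_0$ is the summand containing the simple eigenvalue that corresponds to $u^{1/h}$. These summands therefore form a local system $\bS_0\subset\bS$, irreducible along the fibres.

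Each $w\in V$ is a section of $S\to X$, and it pulls $(\bS,x)$ back to $(\TT_{a+\ell(w)},x_{a+\ell(w)})$. The derivative of this form in a direction $v\in V$ is
\begin{equation}\label{eq:kappa}
\kappa(v)=v\,\partial_ux .
\end{equation}
It takes values in $w^*\bS_0$, and it is nonzero if $v\ne0$. Let $H_0$ be the local system $w\mapsto H^1(X,j_*w^*\bS_0)$ on a dense open subset of $V$.

Let $\PP$ be the projective completion of $V$. Send $(z,u)$ to the hyperplane $\{w:w(z)=u\}$. After adding one point to $S$ at infinity, we get a finite map $\nu:\overline S\to\check\PP$. Its image is the cone over the image of $X$ under the linear system $V$. Put
\[
\cF=\nu_*\mathrm{IC}(\bS_0).
\]
This is a semisimple perverse sheaf, and each of its summands is supported on the whole cone. A general $w\in V$ defines a hyperplane of $\check\PP$, whose preimage is the graph of $w$. By Bertini's theorem the graph is transverse to the strata of $\mathrm{IC}(\bS_0)$. Proper base change gives
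\begin{equation}\label{eq:radon}
\cR\cF=H_0[m]\quad\text{on a dense open subset of }V.
\end{equation}

For an ample family we apply this with $a=\chi(b)$ and with $\ell$ the inclusion.

\begin{prop}\label{prop:irr}
For an ample family and general $b$, the restriction of $H$ to $b+V$ is irreducible and nonconstant. The general cameral cover is connected.
\end{prop}

\begin{proof}
By (A2) the monodromy of $\bS$ along the fibres is $W$. So $\bS_0=\bS$, and the last assertion follows from Bertini's theorem. By (A1) the map $\nu$ is birational onto its image, so $\cF$ is simple. By Theorem \ref{thm:radon} and \eqref{eq:radon}, $H|_{b+V}$ has at most one nonconstant constituent. It is semisimple \cite{De}, and it is nonzero by \eqref{eq:kappa}. It remains to show that it has no invariants.

Let $\widetilde S$ be a smooth projective model of the $W$-cover of $S$. The family of cameral curves over $b+V$ is birational to $\widetilde S\times\CC^{m-1}$. By the global invariant cycle theorem \cite{De}, invariants come from $(H^1(\widetilde S)\otimes\lt)^W$. For a general fibre $C$ of $\widetilde S\to X$, the sequence $H^1(X)\to H^1(\widetilde S)\to H^1(C)$ is exact. The group $W$ acts trivially on the first term, and $\lt$ does not occur in the last by Lemma \ref{lem:line}(i).
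\end{proof}

The next statement plays the role of Hurtubise's theorem.

\begin{prop}\label{prop:surface}
Take an ample family and a general $b$. Let $(X',a',\ell')$ be a second set of data as above, for any root system and for the same space $V$. Suppose that $H|_{b+V}$ is a constituent of $H'_0$. Then:
\begin{itemize}
\item[(i)] there is a finite map $f:X'\to X$ with $L'\cong f^*L$ compatibly with $V$;
\item[(ii)] for the induced map $F:S'\to S$ there is an isomorphism $\sigma:F^*\bS\to\bS'_0$;
\item[(iii)] $H'_0=\sigma f^*H\oplus H''$, where $H$ is not a constituent of $H''$. This sum is orthogonal and respects the Hodge decomposition.
\end{itemize}
\end{prop}

\begin{proof}
By Theorem \ref{thm:radon}, $\cF$ is a summand of $\cF'$. So the two cones coincide, and $X$ and $X'$ have the same image under $V$. As $X$ is the normalization of this image, we get (i).

The inclusion $\cF\to\cF'$ is generically a map $\bS\to F_*\bS'_0$. Its adjoint $\sigma$ is a nonzero map between local systems that are irreducible along the fibres. So $\sigma$ is an isomorphism. It is unique up to a scalar, and it is a multiple of an isometry.

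Decompose $F_*F^*\bS$ as the orthogonal sum of $\bS$ and the kernel of the trace. By the uniqueness of $\sigma$, the kernel does not contain $\bS$. Now (iii) follows from Theorem \ref{thm:radon}.
\end{proof}

In local frames, $\sigma$ is an injective linear map $\lt\to\lt'$.

\section{Proof of the Theorems}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: the second family is affine along $V$.} Let $b$ be general and let $0\ne w\in V$. By Proposition \ref{prop:upper}, the disc $\{b+\tau w:|\tau|\le R\}$ has area $O(R^{2/h})$. By Proposition \ref{prop:lower}, applied to the second family, $\chi'_j(b+\tau w)$ is a polynomial in $\tau$ of degree at most $d'_j/h$. The area is nonzero by \eqref{eq:kappa}, so these polynomials are not all constant. Hence $h'=h$ and
\[
\chi'(b+w)=\chi'(b)+(0,\dots,0,\ell'_b(w)).
\]
Here $\ell'_b$ is linear and injective, and it depends holomorphically on $b$. We form $S'$ and $H'_0$ from $(X',\chi'(b),\ell'_b)$.

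\emph{Step 2: the metric determines the periods.} Restrict everything to $b+V$. In a local flat basis of $H$, the components of $\kappa$ are holomorphic $1$-forms $\varpi_i$. Their span over $\CC$ is a local system $\cA$ of $1$-forms, and $\cA\cong H^\vee$ by Proposition \ref{prop:irr}. The metric is $\sum q_{ij}\varpi_i\overline\varpi_j$, with $(q_{ij})$ constant and nondegenerate.

An expression $\sum\alpha_i\overline\beta_i$, with $\alpha_i$ and $\beta_i$ holomorphic, determines the tensor $\sum\alpha_i\otimes_\CC\overline\beta_i$. So $\cA$ is the smallest space of forms such that the metric lies in $\cA\otimes\overline\cA$. The metric is also expressed by the components of $\kappa'$, whose span is a quotient of $(H'_0)^\vee$. Therefore $H$ is a constituent of $H'_0$, and Proposition \ref{prop:surface} applies.

\emph{Step 3: comparison of the forms.} Write $\kappa'=\sigma f^*\kappa_1+\kappa_2$, as in Proposition \ref{prop:surface}(iii). Let $\cA_1$ and $\cA_2$ be the spans of the components of $\kappa_1$ and $\kappa_2$. For some constant $c>0$,
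\[
\|\kappa\|^2-c\|\kappa_1\|^2=\|\kappa_2\|^2 .
\]
The left side lies in $(\cA+\cA_1)\otimes\overline{(\cA+\cA_1)}$, and the right side lies in $\cA_2\otimes\overline{\cA_2}$. The local systems $\cA+\cA_1$ and $\cA_2$ have no constituent in common, so both sides vanish.

As $\kappa_2$ has type $(1,0)$, it is zero. Moreover $\cA_1=\cA$, so $\kappa_1$ is a nonzero constant multiple of $\kappa$ by Schur's lemma. Rescale $\sigma$ so that $\kappa'=\sigma f^*\kappa$. Cohomologous holomorphic forms are equal, so \eqref{eq:kappa} gives $\partial_u(x'-\sigma F^*x)=0$ on $S'$. By Lemma \ref{lem:line}(i), $x'=\sigma F^*x$.

\emph{Step 4: independence of $b$.} For general $b$ we now have
\[
x'_b=\sigma_bf_b^*x_b .
\]
The map $f_b$ is determined by $\ell'_b$. The values of $x_b$ span $\lt$, so $\sigma_b$ is determined once branches are chosen. Hence both depend holomorphically on $b$ in some open set. Equality of the metrics along $V$ says that $(\deg f_b)^{1/2}\sigma_b$ is an isometric embedding. A holomorphic family of such maps is constant, so $\sigma_b=\sigma$.

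For $t\in T_bB$ put $\eta=\partial_tf_b$, a section of $f_b^*TX$. Then
\[
\kappa'(t)=\sigma f_b^*\kappa(t)+\sigma\,d\langle x_b,\eta\rangle .
\]
On a common cover of the two cameral curves, the last term is holomorphic and exact, so it vanishes. Thus $\langle x_b,\eta\rangle$ is a flat section of $f_b^*\TT_b$. This local system is irreducible for general $b$, by Bertini's theorem applied to $F^*\bS$. So $\eta=0$, and $f_b$ is constant. The identity extends to $B$ by analytic continuation. \qed

\subsection{Proof of Theorem \ref{thm:torelli}}

The base $B$ is the Remmert reduction of $\cM$. So a biholomorphism $\cM\to\cM'$ induces a biholomorphism $\varphi:B\to B'$, with $\varphi^*H'\cong H$ off a proper analytic subset. In particular $H$ and $H'$ have the same rank.

\begin{lem}\label{lem:degree}
In Proposition \ref{prop:surface}, suppose that $a'$ is a general member of an ample family, and that $H$ and $H'$ have the same rank. Then $f$ is an isomorphism, and $\sigma:\lt\to\lt'$ is an isomorphism identifying $W$ with $W'$.
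\end{lem}

\begin{proof}
By (A2), $\bS'_0=\bS'$, and the monodromy groups along the fibres are $W$ and $W'$. This proves the assertion about $\sigma$. The map $\sigma f^*:H^{1,0}\to H'^{1,0}$ is injective, hence bijective. For $v_1,v_2\in V'$ the ratio $v_1/v_2=\kappa'(v_1)/\kappa'(v_2)$ is therefore pulled back from $X$. By (A1) these ratios generate the function field of $X'$.
\end{proof}

In case (a), the isomorphism $\varphi^*H'\cong H$ matches $\kappa'$ with $\kappa$. As $H$ is irreducible, the two flat Hermitian forms are proportional. After multiplying $x'$ by a constant, $\varphi$ is an isometry. We may assume that $h\ge h'$. Then Theorem \ref{thm:main} and Lemma \ref{lem:degree} prove (a).

For (b) we need a variant that uses only the monodromy.

\begin{lem}\label{lem:graded}
Let $\psi:B\to B'$ be an isomorphism between the bases of ample Hitchin systems, with $\psi^*H'\cong H$ as local systems. Suppose that
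\[
\chi'\psi(b+w)=\chi'\psi(b)+(0,\dots,0,\ell'(w))\qquad(w\in V),
\]
with $\ell'$ independent of $b$. Then $x'_{\psi(b)}=\sigma f^*x_b$, for isomorphisms $f$ and $\sigma$ as in Theorem \ref{thm:torelli}.
\end{lem}

\begin{proof}
Suppose that $\ell'(w)=0$. Then $H$ has trivial monodromy on a general line $b+\tau w$, so its Hodge structure is constant there. Thus $\kappa(w)$ is a holomorphic function with values in a fixed Hermitian space. By Proposition \ref{prop:upper}, the integral of its squared norm over $|\tau|\le R$ is $O(R)$. So $\kappa(w)=0$, and $w=0$.

Hence $\ell'$ is injective. Proposition \ref{prop:surface} and Lemma \ref{lem:degree} give isomorphisms $f$ and $\sigma$, and $h'=h$. The map $f$ depends only on $\ell'$. By Schur's lemma we can normalize $\sigma$ to lie in a fixed finite set.

By Lemma \ref{lem:line}(ii), $x'=c\,\sigma F^*x$ for a rational function $c$ on $X'$. Compare the coefficients of $u$ in the top invariants. This shows that $c^h$ is $\ell'(w)/f^*w$ times a constant depending only on $\sigma$. So there are finitely many possible pairs $(c,\sigma)$, and one of them works for all $b$. Differentiating in $b$, and using the surjectivity of $\kappa$ and $\kappa'$, we get
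\[
H'^{1,0}=c\,\sigma f^*H^{1,0}=c\,H'^{1,0}.
\]
A rational function that preserves a nonzero finite-dimensional space of sections is constant. We absorb $c$ into $\sigma$.
\end{proof}

Assume now (b). Let $E$ and $E'$ be the Euler vector fields. Let $\Delta\subset B$ be the union of the singular locus and the divisors around which $H$ has nontrivial monodromy. Then $H$ extends to $B\setminus\Delta$, the set $\Delta$ is invariant under $\CC^*$, and $\varphi(\Delta)=\Delta'$. Decompose
\[
Y=\varphi^*E'=\sum_kY_k,
\]
where $Y_k$ is an algebraic derivation that raises weights by $k$. Each $Y_k$ preserves the ideal of $\Delta$.

For $k\le0$, the field $Y_k$ integrates to algebraic automorphisms $\psi_s$ that preserve $\Delta$ and do not raise weights. By isotopy $\psi_s^*H\cong H$. Differentiation along $V$ lowers weights by $h$, so Lemma \ref{lem:graded} applies:
\begin{equation}\label{eq:flow}
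x_{\psi_s(b)}=\sigma_sf_s^*x_b .
\end{equation}
In particular $\chi_j\circ\psi_s$ is homogeneous of weight $d_j$. For $k<0$ this gives $Y_k\chi=0$. So $Y_k=0$, because $\kappa$ is injective.

For $k=0$, note that $f_s$ and $\sigma_s$ are holomorphic in general $s$, as in Step 4, and that $\sigma_s$ varies only by scalars. Differentiating \eqref{eq:flow} gives $\kappa(Y_0)=\alpha x+d\langle x,\eta\rangle$, with $\alpha$ a constant and $\eta$ a vector field on $X$. Since $x=\kappa(E)$ is holomorphic, the exact term vanishes. Therefore
\[
Y=\alpha E+\sum_{k>0}Y_k .
\]

It follows that $\varphi$ maps vertex to vertex. If $q\neq0$ is homogeneous of weight $e>0$ on $B'$, then $Y(q\circ\varphi)=e\,q\circ\varphi$. So the lowest term of $q\circ\varphi$ has weight $e/\alpha$. Thus $\alpha>0$, and $\varphi^*$ divides weighted orders of vanishing by $\alpha$. The same argument applies to $\varphi^{-1}$, necessarily with the constant $1/\alpha$. Consequently the maps
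\[
\varphi_t(b)=t^{-1/\alpha}\cdot\varphi(t\cdot b),\qquad 0<t\le1,
\]
and their inverses converge as $t\to0$. The limit is an algebraic isomorphism $\varphi_0$ with $\varphi_0(\Delta)=\Delta'$. By isotopy $\varphi_0^*H'\cong H$.

The function $\chi'_j\circ\varphi_0$ is homogeneous of weight $d'_j/\alpha$. After exchanging the two systems if necessary, we have $h\ge h'/\alpha$. Then $\varphi_0$ satisfies the hypotheses of Lemma \ref{lem:graded}, and (b) follows. \qed

\subsection{Proof of Corollary \ref{cor:bundles}}

By the codimension hypothesis, $B=\operatorname{Spec}\Gamma(T^*M,\mathcal O)$, and the general fibres of $T^*M\to B$ and of $\cM\to B$ have the same first cohomology. So an isomorphism $M\to M'$ induces an isomorphism $\varphi:B\to B'$ with $\varphi^*H'\cong H$. This is all that the proof of (b) used. \qed

\begin{rmk}
For a general linear group, the base has an extra factor $H^0(X,K)$, and $R^1\pi_*\CC$ is the sum of $H$ and a constant local system. By Proposition \ref{prop:irr}, $H$ is the quotient by the invariants. Injectivity of $\kappa$ was used only to produce the graded map $\varphi_0$. So the proofs above apply to symplectic isomorphisms and to $\CC^*$-equivariant ones. This gives the two theorems of \cite{BGL} without the hypothesis on the determinant line bundle.
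\end{rmk}

\section{Area computation}

It remains to prove the two estimates used in Step 1. The first rests on an analogue, for Weyl groups, of P\'olya's bound for the area of a lemniscate.

\begin{lem}\label{lem:polya}
There is a constant $C$, depending only on $W$, with the following property. For every top line and every disc of radius $\rho$ in it, the preimage of the disc in $\lt$ has area at most $C\rho^{2/h}$.
\end{lem}

\begin{proof}
Consider any finite real reflection group $W$ whose degrees are at most $h$, with quotient map $P$. We claim that
\begin{equation}\label{eq:holder}
\operatorname{dist}(y,Wy')\le C\,|P(y)-P(y')|^{1/h}
\end{equation}
for $y,y'$ in a bounded set. We use induction on $|W|$. Splitting off the fixed subspace, we may assume that it is zero.

Near a nonzero point, $P$ is the quotient by the stabilizer followed by a local biholomorphism. The stabilizer is a proper parabolic subgroup, and its degrees are again at most $h$. By induction and compactness, there is $\varepsilon_0>0$ such that \eqref{eq:holder} holds when $|y|=1$ and $|P(y)-P(y')|\le\varepsilon_0$.

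It suffices to treat the case $|y|\le1$ and $0<\varepsilon:=|P(y)-P(y')|\le1$. If $\varepsilon\le\varepsilon_0|y|^h$, divide both points by $|y|$. Their invariants then differ by at most $\varepsilon/|y|^h$, so
\[
\operatorname{dist}(y,Wy')\le C|y|\,(\varepsilon/|y|^h)^{1/h}=C\varepsilon^{1/h}.
\]
Otherwise $|y|\le C\varepsilon^{1/h}$, and $|y'|\le C\max_j|P_j(y')|^{1/d_j}\le C'\varepsilon^{1/h}$. This proves the claim.

For two points over the same top line, both sides of \eqref{eq:holder} are homogeneous of degree one. So the inequality holds there with no restriction to bounded sets. The preimage of the disc is therefore covered by $|W|$ balls of radius $C\rho^{1/h}$. It lies on an algebraic curve of degree at most $|W|$. Such a curve has area at most $\pi|W|s^2$ in any ball of radius $s$.
\end{proof}

\begin{prop}\label{prop:upper}
For an ample family, general $b$, and $w\in V$, the disc $\{b+\tau w:|\tau|\le R\}$ has area $O(R^{2/h})$ in the metric \eqref{eq:metric}.
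\end{prop}

\begin{proof}
For fixed $z\in X\setminus D$, the point $\chi(b+\tau w)(z)$ runs through a disc of radius $R|w(z)|$ in a top line. By Fubini's theorem and Lemma \ref{lem:polya},
\[
\int_{|\tau|\le R}\int_X|\partial_\tau x|^2\le CR^{2/h}\int_X|w|^{2/h}.
\]
The last integral converges, because the poles of $w$ have order at most $h-1$.
\end{proof}

The poles of $\chi(b)$ do not enter this bound. This is why irregular singularities need no separate treatment.

\begin{prop}\label{prop:lower}
Take any cameral family, and a holomorphic map $\gamma:\CC\to B$ through a general point. Suppose that the area of $\gamma$ on $|\tau|\le R$ is $O(R^{2\beta})$, with $\beta>0$. Then $\chi_j\circ\gamma$ is a polynomial of degree at most $\beta d_j$.
\end{prop}

\begin{proof}
Let $U$ be a relatively compact coordinate disc in $X\setminus D$, and put
\[
\mu(\tau)=\int_U|x_{\gamma(\tau)}|^2 .
\]
This function is continuous, nonnegative and subharmonic. Its Laplacian is $4\int_U|\partial_\tau x|^2\le4\|\gamma'(\tau)\|^2$. By Jensen's formula, its mean on $|\tau|=R$ is $O(R^{2\beta})$. Hence $\mu(\tau)=O(|\tau|^{2\beta})$.

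We have $|P_j(x)|^{2/d_j}\le C|x|^2$, and restriction to $U$ is injective on the finite-dimensional space $\cU$. So $\chi_j(\gamma(\tau))=O(|\tau|^{\beta d_j})$, and Liouville's theorem finishes the proof.
\end{proof}

\end{document}
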